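\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\IM}{\mathsf{IM}}
\newcommand{\Do}{\mathsf{do}}
\newcommand{\pa}{\mathsf{Pa}}
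\newcommand{\fa}{\mathsf{Fa}}
\newcommand{\pde}{\mathsf{PoDe}}
\newcommand{\IDP}{\mathrm{IDP}}
\newcommand{\sm}{\setminus}
\newcommand{\miid}{\,\|\,}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\cc}{\mathrel{{\circ}\!{-}\!{\circ}}}
\newcommand{\ca}{\mathrel{{\circ}\!{\to}}}
\newcommand{\sa}{\mathrel{{*}\!{\to}}}

\title{Generic Removal of Selection Bias and\\ Complete Identification of Population Effects\\ from Ancestral Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial ancestral graph (PAG) of a selected sample describes the selected
subpopulation, and it is uninformative when selection depends on all variables.
We show that for continuous variables the bias can generically be removed. The
causal graph is unknown, hidden confounders are allowed, and no instrument or
external sample is given. The selection probability may depend on every measured
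variable. It only has to lie in a small class, such as all logistic models, all
neural networks, or all analytic functions. For generic mechanisms, the selected
distribution then determines the PAG of the \emph{population}. It also determines
the population distribution up to the marginal law of the nodes that carry no
arrowhead in this PAG. We derive a sound and complete graphical criterion for
population causal effects. If selection is logistic and involves at least one node
with an arrowhead, the whole population density is identified, and it can be
estimated at the same rate as the selected density.
\end{abstract}

\tableofcontents

\section{Introduction}

The FCI algorithm turns the conditional independences of a distribution into a
partial ancestral graph (PAG), and it remains sound under hidden confounding and
selection \cite{SMR95,Zhang08}. Without selection, the IDP algorithm of Jaber and
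coauthors decides which causal effects a PAG identifies \cite{Jaber19,Jaber22}.
Chen and Mooij \cite{CM26} recently gave a sound and complete algorithm that allows
selection. Its target is the causal effect within the selected subpopulation.

Two difficulties remain. First, a study is usually meant to describe the
population from which its participants came. Chen and Mooij note that the ancestral
graph of the selected law does not in general allow this, and they give a sufficient
condition under assumptions on the selection mechanism \cite[Appendix~B.2]{CM26}.
Second, selection destroys the independences on which these methods rely. If
participation depends on all measured variables, the PAG is complete and has no
orientation. Even with a known graph, a conditional law of an outcome is recoverable
for \emph{all} mechanisms only if the outcome is separated from the selection node by
the conditioning variables \cite{BTP14}. This leaves the following question.

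\begin{question}\label{q}
What does one selected sample determine about the causal structure and the causal
effects of the population, if the graph is unknown, confounders are hidden, and
selection may depend on every measured variable?
\end{question}

Some assumption is needed, because on a cube every positive continuous density is a
selected version of every other. Graphical approaches restrict the
\emph{arguments} of the selection probability. We restrict instead the \emph{size}
of the class in which it lies, and answer Question~\ref{q} for every such class.

The closest earlier work is that of Evans and Didelez \cite{ED15}. The idea that
independences in the population can generically determine unknown sampling weights
is theirs; they treat discrete variables and assume that the independences are known.
Shadow variables for nonresponse likewise use a known independence
\cite{DH10,WSK14}. Discovery under selection has been taken beyond FCI by
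restricting the population, for instance to additive noise \cite{KZhang16},
exponential or invariant families \cite{KV23}, or linear Gaussian models
\cite{Dai25}. See also \cite{Qiu26a,Qiu26b} for recent work on effects under
selection and on discovery under hard selection. Here the population is
nonparametric and its independences are not known. Our first theorem strengthens
the genericity of faithfulness \cite{Meek95,BFM24}. Its proof uses a variant of the
genericity of completeness conditions \cite{Andrews17} and a dimension count familiar
from the theory of prevalence \cite{HSY92}.

\subsection{Idea behind the approach}

Take the collider $a\to c\leftarrow b$, with population density $p$, and let units be
sampled with probability $w(x_a,x_b,x_c)$. Divide the selected density by a
candidate $w'$ and put $t=w/w'$. Then $a$ and $b$ become independent exactly when
\begin{equation}\label{eq:idea}
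  \int p(x_c\mid x_a,x_b)\,t(x_a,x_b,x_c)\dr x_c
\end{equation}
is a function of $x_a$ times a function of $x_b$. This is a continuum of equations,
whereas a parametric $t$ has finitely many unknowns. For a generic mechanism of $c$,
one therefore expects only the solutions $t=t_a(x_a)t_b(x_b)$. These change the laws
of $a$ and $b$ and leave the mechanism of $c$ intact.

In a general graph we must also show that no wrong candidate produces an
independence that the population lacks. Genericity of faithfulness for each fixed
candidate does not suffice, since there are uncountably many candidates and the
search selects one after the mechanisms are given. Moreover, the relevant mechanisms
may be far from the tested pair and visible only through integrals. We prove that an
identity such as \eqref{eq:idea} remains true when generic mechanisms are deleted
from it one at a time, in an order dictated by the graph. What is left at the end is
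either a contradiction or a statement about $t$ alone.

\subsection{Overview of the main results}

Let $q\propto pw$ be the selected density, with $w$ in a small class $\Wc$. Write
$q^t$ for the density proportional to $qt$. Let $R$ be the set of nodes without
arrowheads in the population PAG. For generic mechanisms the following hold
(Theorems~\ref{thm:faith} and~\ref{thm:disc}).
\begin{enumerate}
\item A $d$-separation holds in the population graph if and only if the
corresponding independence holds in $q^t$ for some $t\in\Wc$. So $q$ determines the
population PAG.
\item Some $t\in\Wc$ restores all these independences at once, and every such $t$
satisfies
\[
  q^t(x_{V\sm R}\mid x_R)=p(x_{V\sm R}\mid x_R).
\]
\end{enumerate}
Thus selection on any variables, outcomes included, reduces to a covariate shift on
$R$. In parametric families both steps can be carried out consistently from a sample
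(Theorem~\ref{thm:est}). If $\Wc$ contains reweightings of each single variable,
then the population effect of $X$ on $Y$ is recoverable if and only if IDP
identifies it in the population PAG and no node of $R$ is a possible ancestor of $Y$
once $X$ is removed. For effects conditional on $R$, the second condition is not
needed (Theorem~\ref{thm:id}).

\subsection{Outline}

Section~\ref{sec:faith} introduces the models and the faithfulness theorem.
Section~\ref{sec:disc} treats discovery and estimation, and Section~\ref{sec:id}
treats causal effects. Appendix~\ref{app:prelim} states the results that we quote.
Appendix~\ref{app:aux} contains auxiliary results, and
Appendices~\ref{app:faith}--\ref{app:id} contain the remaining proofs.

\section{Faithfulness under reweighting}\label{sec:faith}

\subsection{Basic framework}

\begin{definition}[Causal model]
A \textbf{causal graph} $G$ is a finite DAG with observed nodes $V$ and hidden nodes
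$H$, in which hidden nodes have no parents. Put $\fa(v)=\pa(v)\cup\{v\}$. All
variables take values in $[0,1]$, and the hidden ones are independent and uniform. A
\textbf{mechanism} for $v\in V$ is a strictly positive continuous function
$k_v(x_{\fa(v)})$ with $\int k_v\dr x_v=1$. For $\theta=(k_v)_{v\in V}$ and
$X\subseteq V$, set
\[
  p_\theta(x_{V\sm X}\miid\Do(x_X))=\int\prod_{v\in V\sm X}k_v\dr x_H .
\]
The case $X=\emptyset$ gives the \textbf{population density} $p=p_\theta$. For
$r\in\{0,1,\ldots,\infty\}$, let $\Theta^r(G)$ be the set of all $\theta$ with
mechanisms of class $C^r$, equipped with the $C^r$ topology.
\end{definition}

For a density $f$ and a positive continuous function $t$ on $[0,1]^V$, write
$f^t=ft/\int ft$. If a unit with values $x_V$ is sampled with probability
$w(x_V)>0$, the \textbf{selected density} is $q=p^w$.

Consider triples $(a,b\mid Z)$ with $a,b\in V$ distinct and
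$Z\subseteq V\sm\{a,b\}$. Let $\IM(G)$ be the set of those that are $d$-separations
in $G$, and $\IM(f)$ the set of those that are conditional independences under $f$.
The \textbf{population PAG} $\Pf$ is the output of FCI, with the orientation rules of
\cite{Zhang08}, on $\IM(G)$.

\begin{definition}[Roots]
A node is a \textbf{root} if no edge of $\Pf$ has an arrowhead at it. The set of
roots is denoted by $R$.
\end{definition}

\subsection{Selection classes and generic mechanisms}

\begin{definition}[Small classes]
A set of continuous functions on $[0,1]^V$ is
\begin{enumerate}
\item \textbf{finite-dimensional} if it is a countable union of images of compact
subsets of Euclidean spaces under maps that are Lipschitz for the supremum norm;
\item \textbf{$r$-small} if it is a countable union of compact subsets of $C^r$.
\end{enumerate}
A \textbf{selection class} is a multiplicative group $\Wc$ of positive functions
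that contains the positive constants and is finite-dimensional or $r$-small for some
$r$.
\end{definition}

Every finite-dimensional or $r$-small class is $0$-small. The group generated by the
positive constants and a finite-dimensional or $r$-small family of positive
functions is a selection class of the same kind.

\begin{example}[Selection classes]
One finite-dimensional class contains all logistic and probit models with polynomial
predictors and all ReLU networks with a logistic output, of every size. So the
functional form of selection need not be known. By the Arzel\`a--Ascoli theorem, the
class of \emph{all} positive $C^{r+1}$ functions is $r$-small, and the class of all
positive real-analytic functions on the closed cube is $\infty$-small.
\end{example}

Let $\Zc_v$ be the space of continuous functions of $x_{\fa(v)}$ whose integral over
$x_v$ is zero. A \textbf{smoothed prior} draws
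\[
  k_v=k_v^0+\sum_{n\ge1}\xi_{v,n}e_{v,n}\qquad(v\in V).
\]
Here the $k_v^0$ are arbitrary mechanisms, the $e_{v,n}$ span a dense subspace of
$\Zc_v$, and $\sum_n\|e_{v,n}\|_\infty<\min k_v^0$. The $\xi_{v,n}$ are independent
and have Lebesgue densities on $[-1,1]$. The perturbation can be arbitrarily small
and arbitrarily smooth.

\begin{definition}[Genericity]
A property of $\theta$ is \textbf{generic relative to a class $\Gc$} if both of the
following hold.
\begin{enumerate}
\item If $\Gc$ is finite-dimensional, the property has probability one under every
smoothed prior.
\item If $\Gc$ is $r$-small, the property holds on a residual, hence dense, subset of
$\Theta^r(G)$.
\end{enumerate}
\end{definition}

\subsection{Independences of reweighted laws}

\begin{definition}[$\Wc$-faithfulness]
A population density $p$ is \textbf{$\Wc$-faithful} to $G$ if for every $t\in\Wc$:
\begin{enumerate}[label=(F\arabic*)]
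\item $\IM(p^t)\subseteq\IM(G)$;
\item if $\IM(p^t)=\IM(G)$, then $t$ is a function of $x_R$.
\end{enumerate}
\end{definition}

For $t=1$, condition (F1) is ordinary faithfulness.

\begin{theorem}[Main result I: $\Wc$-faithfulness is generic]\label{thm:faith}
For every causal graph $G$ and every selection class $\Wc$, the property that
$p_\theta$ is $\Wc$-faithful to $G$ is generic relative to $\Wc$.
\end{theorem}

\begin{remark}[The set $R$ cannot be reduced]
Each root $r$ has no parents in some causal graph with PAG $\Pf$ (see (P3) in
Appendix~\ref{app:prelim}). In that graph, reweighting by a function of $x_r$ only
changes $k_r$, so it preserves every independence.
\end{remark}

\begin{remark}[A stronger statement is false]
One might hope that every $p^t$ is faithful to the graph obtained by adding a
selection node whose parents are the arguments of $t$. Let $G$ consist of three
isolated nodes, with means $m_1,m_2,m_3$, and take
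$t=1+\tfrac12\prod_i(x_i-m_i)$. The variables remain pairwise independent under
$p^t$, whatever the mechanisms are. So (F2) has to use suitably chosen independences.
\end{remark}

\section{Causal discovery from a selected sample}\label{sec:disc}

\subsection{Reweighted FCI}

\textbf{Reweighted FCI} is FCI with the following test: accept $(a,b\mid Z)$ if it
belongs to $\IM(q^t)$ for some $t\in\Wc$. Call $t\in\Wc$ a \textbf{correction} if
$\IM(q^t)$ contains all the triples that pass this test.

\begin{theorem}[Main result II: Recovery of the population PAG and law]\label{thm:disc}
Let $q=p^w$, where $w\in\Wc$ and $p$ is $\Wc$-faithful to $G$. Then
\[
  \IM(G)=\bigcup_{t\in\Wc}\IM(q^t),
\]
so reweighted FCI outputs the population PAG. Corrections exist, and every correction
$t$ satisfies $q^t(x_{V\sm R}\mid x_R)=p(x_{V\sm R}\mid x_R)$.
\end{theorem}

\begin{proof}
We have $q^t=p^{wt}$ and $wt\in\Wc$. By (F1) the union is contained in $\IM(G)$. The
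choice $t=1/w$ attains $\IM(G)$, by the Markov property. If $t$ is any correction,
then $wt$ is a function of $x_R$ by (F2).
\end{proof}

The proof shows that it suffices to search over $t=1/w'$, with $w'$ in any subfamily
of $\Wc$ that contains $w$. A subfamily may leave no ambiguity at all.

\begin{corollary}[Logistic selection]\label{cor:logit}
In Theorem~\ref{thm:disc}, suppose that $\Wc$ contains the logistic functions
$w_\beta(x)=1/(1+\exp(-\beta_0-\sum_v\beta_vx_v))$. Let $w=w_{\beta}$, with
$\beta_v\ne0$ for some $v\notin R$. Then $1/w_{\gamma}$ is a correction only for
$\gamma=\beta$. Hence $q$ determines $w$ and the whole of $p$ within the logistic
family.
\end{corollary}

\begin{remark}[Additional arbitrary selection]\label{rem:extra}
Suppose that the sample is also selected through nodes $S$ with generic mechanisms
and arbitrary parents, hidden ones included, as in the graphs of \cite{CM26}. Model
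them as childless nodes conditioned on a fixed rational value.
Lemma~\ref{lem:nonew} applies to each rational value of the conditioning variables
separately. Reweighted FCI therefore accepts exactly the $d$-separations given $S$.
It removes the contribution of $w$ to the PAG and remains sound for the rest.
\end{remark}

\subsection{Estimation}

Let $\Bc\subset\Rb^d$ be a compact box, and let $\beta\mapsto w_\beta$ be a twice
continuously differentiable map from $\Bc$ to the positive continuous functions. Let
$\Gc$ consist of the selection class generated by the $w_\beta$ and of the functions
$\eta\cdot\nabla_\beta\log w_\beta$, $\eta\in\Rb^d$. This class is finite-dimensional.
For $\tau=(a,b\mid Z)$ and a continuous function $f$, put
\[
  D_\tau f=f(x_a,x_b,x_Z)\,f(x_Z)-f(x_a,x_Z)\,f(x_b,x_Z),
\]
where omitted variables are integrated out.

Suppose that $q=p^{w_{\beta^*}}$ and that a density estimator satisfies
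$\|\hat q-q\|_\infty=O_P(\rho_n)$ with $\rho_n\to0$. Accept $\tau$ if
$\min_\beta\|D_\tau(\hat q/w_\beta)\|_\infty\le\sqrt{\rho_n}$. Let $\hat\beta$
minimize the maximum of $\|D_\tau(\hat q/w_\beta)\|_\infty$ over the accepted $\tau$,
and let $\hat p\propto\hat q/w_{\hat\beta}$.

\begin{theorem}[Main result III: Consistency and rate]\label{thm:est}
Generically relative to $\Gc$, the following hold for every $\beta^*\in\Bc$.
\begin{enumerate}
\item The accepted set equals $\IM(G)$ with probability tending to one, and
$\hat p(x_{V\sm R}\mid x_R)\to p(x_{V\sm R}\mid x_R)$ uniformly in probability.
\item Suppose that $w_\beta/w_{\beta^*}$ is a function of $x_R$ only if
$\beta=\beta^*$, and that $\eta\cdot\nabla\log w_{\beta^*}$ is a function of $x_R$
only if $\eta=0$. Then $|\hat\beta-\beta^*|$ and $\|\hat p-p\|_\infty$ are
$O_P(\rho_n)$.
\end{enumerate}
The hypotheses of (2) hold for the logistic family whenever $\beta^*_v\neq0$ for some
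$v\notin R$.
\end{theorem}

\section{Identification of population effects}\label{sec:id}

\subsection{Recoverability}

\begin{definition}[Recoverability]
Let $\mathbb M(\Pf,\Wc)$ be the set of triples $(G,\theta,w)$ such that $G$ is a causal
graph with PAG $\Pf$, $\theta\in\Theta^0(G)$, $p_\theta$ is $\Wc$-faithful to $G$, and
$w\in\Wc$ with $w\le1$. A quantity is \textbf{recoverable} if it takes the same value
on any two members of $\mathbb M(\Pf,\Wc)$ with the same selected density.
\end{definition}

Knowledge of $\Pf$ is not an additional assumption. By Theorem~\ref{thm:disc}, such
triples with different PAGs never have the same selected density.

\subsection{Soundness and completeness}

We write $\IDP(\Pf;Y,X)$ for the algorithm of \cite{Jaber22} applied to the effect of
$X$ on $Y$. It is recalled in Appendix~\ref{app:prelim}.

\begin{theorem}[Main result IV: Complete criterion for population effects]\label{thm:id}
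Let $\Wc$ be a selection class that contains, for each $v\in V$, a nonconstant
function of $x_v$ alone. Let $X,Y\subseteq V$ be disjoint, with $Y\ne\emptyset$.
\begin{enumerate}
\item The effect $p(x_Y\miid\Do(x_X))$ is recoverable if and only if
$\IDP(\Pf;Y,X)$ succeeds and no root is a possible ancestor of $Y$ in the induced
subgraph $\Pf_{V\sm X}$.
\item If $X$ and $Y$ contain no roots, then $p(x_Y\mid x_R\miid\Do(x_X))$ is
recoverable if and only if $\IDP(\Pf;Y\cup R,X)$ succeeds.
\item If the population marginal $p(x_R)$ is given as well, then
$p(x_Y\miid\Do(x_X))$ is recoverable if and only if $\IDP(\Pf;Y,X)$ succeeds.
\end{enumerate}
In (1) and (2), the value is obtained by applying the IDP formula to $q^t$ for any
correction $t$, and in (2) conditioning on $x_R$. In (3), the formula is applied to
$q^t(x_{V\sm R}\mid x_R)\,p(x_R)$.
\end{theorem}

The conditions in (2) and (3) are those that apply to unbiased data.

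\begin{example}[Selection on all variables]
Let $G$ have edges $a\to b\to y$, $c\to y$ and $b\leftarrow h\to c$, with $h$ hidden.
Suppose that participation depends on all of $a,b,c,y$. The graph with the selection
node has no $d$-separation given selection. Its PAG is complete and unoriented, and
it identifies no effect, even in the selected subpopulation.

Reweighted FCI returns $a\ca b$, $c\ca b$, $b\to y$ and $c\to y$, so $R=\{a,c\}$. The
population effect of $b$ on $y$ given $(x_a,x_c)$ is recoverable and equals
$q^t(x_y\mid x_b,x_c)$. The marginal effect is not recoverable, since the root $c$ is a
parent of $y$. It becomes recoverable if selection is known to be logistic with a
nonzero coefficient on $b$ or $y$.
\end{example}

\section{Discussion}

For generic continuous mechanisms, selection from a small class hides nothing of the
population PAG, and of the population law it hides at most the marginal of the roots.
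We close with the limits of this result.

The removable selection depends on measured variables only. Some such restriction is
necessary, since selection on a hidden parent whose only child is $y$ changes the
mechanism of $y$ and leaves no other trace. Selection probabilities must be positive,
and the variables must be continuous. A mechanism involving only discrete variables
has finitely many parameters, which a parametric reweighting can imitate.

Genericity is relative to $\Wc$. For finite-dimensional classes it is an almost sure
statement, and for smooth parametric families it leads to stable estimation. For
classes such as all analytic functions it rests on the selection probability being
smoother than the mechanisms, and we claim identification only. As with FCI,
consistency is pointwise. Our estimator is not designed to be fast in high dimensions.

Finally, completeness is meant as in \cite{Jaber19,CM26}: the criterion is exact for
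the class of models that share a PAG. Verma constraints of a particular graph may
determine more of the law of the roots. We leave this refinement open.

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Separation}

A set $A\subseteq V$ is \emph{ancestral} if it contains the observed parents of its
elements. Its \emph{moral graph} $m(A)$ has node set $\bigcup_{v\in A}\fa(v)$, and
joins two nodes if they lie in a common family $\fa(v)$ with $v\in A$. Let $A$ be the
smallest ancestral set containing $\{a,b\}\cup Z$. Then $(a,b\mid Z)\in\IM(G)$ if and
only if $Z$ separates $a$ from $b$ in $m(A)$ \cite{Lauritzen96}.

\subsection{Partial ancestral graphs}

The PAG of a causal graph has edges of the types $\cc$, $\ca$, $\to$ and
$\leftrightarrow$. A \emph{bucket} is a connected component for the edges $\cc$. A path
is \emph{possibly directed} if none of its edges has an arrowhead at the end nearer to
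its start. Possible ancestors and possible descendants ($\pde$) refer to such paths,
including those of length zero. We use the following facts from \cite{Zhang08}; for
(P3), see also \cite[Lemma~7.6]{MC15}.

\begin{enumerate}[label=(P\arabic*)]
\item Consider any DAG with hidden and selection nodes whose $d$-separations given
selection are $\IM(G)$. Two observed nodes joined by an edge or by a common hidden
parent are adjacent in $\Pf$. If an edge between $u$ and $v$ has an arrowhead at $v$,
then $v$ is not an ancestor of $u$ or of a selection node.
\item If $a\sa b\cc c$, then $a\sa c$. Here $*$ stands for any mark.
\item For each root $r$, the class of $\Pf$ contains a maximal ancestral graph (MAG)
with no undirected edges and no arrowhead at $r$. Replacing its bidirected edges by
hidden parents gives a causal graph with PAG $\Pf$.
\item Every possibly directed path has a subsequence, with the same endpoints, that is
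a possibly directed path all of whose consecutive triples are unshielded. An
unshielded triple is a collider in $\Pf$ if and only if it is one in the MAGs of the
class.
\end{enumerate}

By (P2), each bucket consists entirely of roots or entirely of non-roots.

\subsection{The IDP algorithm}

For $T\subseteq V$, write $\Qc[T]=p(x_T\miid\Do(x_{V\sm T}))$. Let $D$ be the set of
possible ancestors of $Y$ in $\Pf_{V\sm X}$. The algorithm $\IDP(\Pf;Y,X)$ tries to
compute $\Qc[D]$ from $\Qc[V]=p$, and then integrates out $x_{D\sm Y}$. Its steps depend
only on $\Pf$, $X$ and $Y$, and they are of two kinds.

\begin{enumerate}[label=(O\arabic*)]
\item Starting from $T=V$, it removes buckets $\Bb$ of $\Pf_T$ by
\[
  \Qc[T\sm\Bb]=\Qc[T]\big/\Qc[T]\big(x_\Bb\mid x_{T\sm\pde(\Bb)}\big),
\]
with $\pde$ taken in $\Pf_T$. This step is not allowed if some edge from a node
$u\in\Bb$ to $T\sm\Bb$ has no arrowhead at $u$ and is not visible. An edge out of $u$
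can be visible only if $\Pf$ has an arrowhead at $u$.
\item Starting from $C=D$, it splits $C=C_1\cup C_2$, where $C_1$ and $C_2$ are unions
of buckets of $\Pf_C$, and uses $\Qc[C]=\Qc[C_1]\,\Qc[C_2]/\Qc[C_1\cap C_2]$.
\end{enumerate}

These steps are valid in every causal model with PAG $\Pf$; see
\cite{Jaber19,Jaber22}, and \cite[Section~4]{CM26} for continuous variables. If IDP
fails, then some causal graph with PAG $\Pf$ contains a \emph{hedge}
\cite{Jaber19,Jaber22,SP08,Shpitser23}. This provides nonempty sets
$F'\subsetneq F\subseteq V$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item each of $F$ and $F'$ is connected when nodes with a common hidden parent are
joined;
\item $F\cap X\ne\emptyset$, and every node of $F\sm F'$ has a child in $F$;
\item every node of $F'$ has a directed path to $Y$, possibly of length zero, that
contains no node of $X$.
\end{enumerate}

\section{Auxiliary results}\label{app:aux}

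\subsection{Generic completeness}

Fix a class $\Gc$. Let $\Ac$ be the smallest set of functions on $[0,1]^{V\cup H}$
that contains $\Gc$ and the real constants and is closed under four operations: sums,
products, integrating out a variable, and fixing a variable at a rational value.
Define $\Ac_v$ in the same way, but also include the mechanisms $k_u$ with $u\ne v$.

\begin{definition}[Completeness]\label{def:complete}
We call $\theta$ \textbf{$\Gc$-complete} if the following holds for every $v\in V$ and
every partition $\fa(v)=\{o\}\sqcup I\sqcup J$. Let $m\in\{1,2\}$, let
$y_1,\ldots,y_m$ be distinct rational points of $[0,1]^J$, and let
$E_1,\ldots,E_m\in\Ac_v$ be functions of $(x_o,x_I)$. If
\[
  \Lambda_E(k_v)(x_o):=\sum_{j=1}^m\int k_v(x_o,x_I,y_j)\,E_j(x_o,x_I)\dr x_I
\]
is constant, then $E_1$ is \textbf{trivial}. This means that $E_1=0$ if $v\notin I$, and
that $E_1$ does not depend on $x_v$ if $v\in I$.
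\end{definition}

\begin{lemma}[Generic completeness]\label{lem:complete}
$\Gc$-completeness is generic relative to $\Gc$.
\end{lemma}

\begin{proof}
There are countably many choices of $v$, of the partition and of the points $y_j$, so
we fix them.

\textbf{Step 1: reduce to one mechanism.}
Each $E=(E_j)$ is given by one of countably many expressions in the other mechanisms
and in finitely many real numbers and elements of $\Gc$. The four operations are
continuous on $C^r$, and Lipschitz on bounded sets for the supremum norm. Constancy of
$\Lambda_E(k_v)$ is a closed condition, and nontriviality of $E_1$ is an open one.
Since the numbers and the elements of $\Gc$ range over $\sigma$-compact sets, the
exceptional $\theta$ form an $F_\sigma$ set.

By the Kuratowski--Ulam theorem, or by Fubini's theorem in the case of a smoothed
prior, we may therefore fix all mechanisms except $k_v$. The pairs $(E,c)$ with
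$c\in\Rb$ then range over a countable union of compact subsets of $C^r$. If $\Gc$ is
finite-dimensional, they range over a countable union of Lipschitz images of compact
Euclidean sets. We must show that the $k_v$ with $\Lambda_E(k_v)=c$ for some
nontrivial $E_1$ form a meagre set in the first case and a null set in the second.

\textbf{Step 2: a family of perturbations.}
Let $E_1$ be nontrivial. There is a smooth $\psi_1(x_I)$ with
$\int\psi_1E_1\dr x_I\not\equiv0$, and if $v\in I$ we can choose it with
$\int\psi_1\dr x_v=0$. There is also a smooth $\psi_2(x_J)$ with $\psi_2(y_1)=1$ and,
if $m=2$, $\psi_2(y_2)=0$. If $v\in J$, we choose it with $\int\psi_2\dr x_v=0$. Put
$\psi=\psi_1\psi_2$. Then $\Lambda_E(\psi)$ has no zero on some nondegenerate closed
interval $L\subset(0,1)$. The same $\psi$ and $L$ work for all $E'$ near $E$.

Call $\varphi(x_o)$ admissible if $o\ne v$, or if $o=v$ and $\int\varphi=0$. For
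admissible $\varphi$,
\begin{equation}\label{eq:phi}
  \varphi\psi\in\Zc_v
  \qquad\text{and}\qquad
  \Lambda_E(\varphi\psi)=\varphi\,\Lambda_E(\psi).
\end{equation}
Every $C^r$ function on $L$ extends to an admissible $C^r$ function.

\textbf{Step 3: the $r$-small case.}
The pairs $(E,c)$ with nontrivial $E_1$ are covered by countably many compact sets
$\Kc$, on each of which a single choice of $\psi$ and $L$ works. The set of
mechanisms $k$ with $\Lambda_E(k)=c$ for some $(E,c)\in\Kc$ is closed. Suppose that it
has an interior point $k$. By \eqref{eq:phi}, every admissible $\varphi$ in a
neighborhood of $0$ satisfies
\[
  \varphi|_L=\frac{c-\Lambda_E(k)}{\Lambda_E(\psi)}\bigg|_L
  \qquad\text{for some }(E,c)\in\Kc .
\]
The right-hand sides form a compact subset of $C^r(L)$. By the open mapping theorem,
the left-hand sides contain a neighborhood of $0$ in $C^r(L)$. This is impossible in
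an infinite-dimensional space. Hence the closed set is nowhere dense.

\textbf{Step 4: the finite-dimensional case.}
Let $(E(s),c(s))$ be Lipschitz in a parameter $s$ from a compact subset of $\Rb^d$,
and let $E_1(s_0)$ be nontrivial. Choose distinct points $l_0,\ldots,l_d\in L$. By
\eqref{eq:phi}, the $d+1$ continuous functionals
$e\mapsto\Lambda_{E(s_0)}(e)(l_i)$ on $\Zc_v$ are linearly independent. Since the
$e_{v,n}$ span a dense subspace, there are indices $n_0,\ldots,n_d$ for which the
matrix $\big(\Lambda_{E(s)}(e_{v,n_j})(l_i)\big)_{i,j}$ is invertible at $s_0$, and
hence near $s_0$.

Condition on all the other coefficients of $k_v$. For $s$ near $s_0$, the equations
$\Lambda_{E(s)}(k_v)(l_i)=c(s)$ determine $(\xi_{v,n_j})_j\in\Rb^{d+1}$ as a Lipschitz
function of $s$. A Lipschitz image of a subset of $\Rb^d$ is Lebesgue null in
$\Rb^{d+1}$. Countably many such neighborhoods cover all $s$ with nontrivial $E_1(s)$.
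\end{proof}

\subsection{Deleting a mechanism}

Fix $b\in V$ and $Z\subseteq V\sm\{b\}$, a rational value $z$ of $x_Z$, and distinct
rational values $s_1,s_2$ of $x_b$. Call the nodes of $Z\cup\{b\}$ \emph{frozen}. A
\emph{state} is a pair $(K,I)$, where $K\subseteq V$ and $I\subseteq V\cup H$ is a set
of nodes that are not frozen. The nodes in $I$ are \emph{integrated}. Nodes that are
neither frozen nor integrated are \emph{open}. For $g_1,g_2\in\Ac$ and
$\lambda\in\Rb$, define the following functions of the open variables:
\[
  N_j=\int g_j\prod_{v\in K}k_v\dr x_I\,\Big|_{x_Z=z,\;x_b=s_j},
  \qquad \Delta=N_1-\lambda N_2 .
\]
To \emph{delete} $v\in K$ is to pass to the state $(K\sm\{v\},\,I\sm\fa(v))$ and, if
$b\in\fa(v)$, to replace $\lambda$ by $0$. We also allow the variant with no frozen
nodes and $\lambda=0$.

\begin{lemma}[Deletion]\label{lem:delete}
Let $\theta$ be $\Gc$-complete and $v\in K$. Suppose that $\Delta$ does not depend on
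$x_o$, for some open node $o\in\fa(v)$. Let $\Delta'$ be the function obtained by
deleting $v$. If $v\notin I$, then $\Delta'=0$. If $v\in I$, then $\Delta'$ does not
depend on $x_v$.
\end{lemma}

\begin{proof}
Fix the open variables other than $x_o$ at rational values. Let $N_j'$ correspond to
the new state. Then $N_j'\in\Ac_v$, and $N_j=\int k_vN_j'\dr x_{I\cap\fa(v)}$, where
$k_v$ is evaluated at $x_Z=z$ and $x_b=s_j$. If $b\notin\fa(v)$, apply
Definition~\ref{def:complete} with $m=1$ and $E_1=N_1'-\lambda N_2'$. If
$b\in\fa(v)$, apply it with $m=2$, $E_1=N_1'$ and $E_2=-\lambda N_2'$. In both cases
$E_1=\Delta'$. Continuity extends the conclusion to all values of the open variables.
\end{proof}

The lemma can be iterated along a directed path $v_1\to\cdots\to v_m$ in $K$. Suppose
that $\Delta=0$, that $\fa(v_1)$ contains an open node, and that
$v_1,\ldots,v_{m-1}$ are integrated. Delete $v_1,\ldots,v_m$ in turn, using
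$o=v_{i-1}$ for the deletion of $v_i$ when $i\ge2$. By acyclicity, no earlier deletion
opens $v_i$. At the end, $\Delta=0$ if $v_m$ was not integrated, and otherwise
$\Delta$ does not depend on $x_{v_m}$. We call this \emph{deleting the path}.

\subsection{Arrowheads and maximal separating sets}

Call an ancestral set $A$ \emph{separating for $a,b\in A$} if
$(a,b\mid A\sm\{a,b\})\in\IM(G)$. Equivalently, $m(A)$ has no path from $a$ to $b$ whose
inner nodes are all hidden. Call $A$ \emph{maximal} if no larger ancestral set is
separating for $a,b$.

\begin{lemma}\label{lem:root}
If $v\notin R$, there are nodes $a,b$ and a maximal separating set $A$ for $a,b$ with
$v\notin A$.
\end{lemma}

\begin{proof}
Add to $G$ a selection node whose only parent is $v$. Since $v$ has an arrowhead in
$\Pf$, (P1) shows that this changes the $d$-separations. So there is a triple
$(a_0,b_0\mid Z)$ for which $Z$ separates $a_0$ from $b_0$ in $m(A_0)$ but not in
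$m(A_1)$. Here $A_0$ is the ancestral closure of $\{a_0,b_0\}\cup Z$, and $A_1$ is that
of $A_0\cup\{v\}$.

Add the nodes of $A_1\sm A_0$ to $A_0$ in topological order. Let $c$ be the node whose
addition first destroys the separation, and let $A'$ be the set just before it is
added. Take a path from $a_0$ to $b_0$ in $m(A'\cup\{c\})$ that avoids $Z$. The
neighbors of $c$ are its parents, which are pairwise adjacent, so we may assume that
the path avoids $c$.

Cut the path at its observed nodes. For at least one piece, the endpoints $a,b\in A'$
are not joined in $m(A')$ by a path with hidden inner nodes. Thus $A'$ is separating
for $a,b$, while no ancestral set containing $A'\cup\{c\}$ is. Enlarge $A'$ to a maximal
separating set $A$. Then $c\notin A$. Since $c$ is $v$ or an ancestor of $v$, also
$v\notin A$.
\end{proof}

\section{Proofs for Section~\ref{sec:faith}}\label{app:faith}

Throughout this appendix, $\theta$ is $\Gc$-complete. The \emph{initial state} for
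$(a,b\mid Z)$ has $K=V$, and $a$ is its only open node. In this state, $N_j$ is the
marginal of $g_jp$ on $\{a,b\}\cup Z$, evaluated at $x_b=s_j$ and $x_Z=z$. If
$(a,b\mid Z)\in\IM(p^t)$ and $g_1=g_2=t$, then for all $z,s_1,s_2$ there is a
$\lambda$ with $\Delta=0$.

\begin{lemma}[No new independences]\label{lem:nonew}
Let $t\in\Gc$ be positive and $g_1=g_2=t$. Suppose that $\Delta=0$ in the initial state
for $(a,b\mid Z)$, for some $\lambda$ and some rational $z$ and $s_1\ne s_2$. Then
$(a,b\mid Z)\in\IM(G)$.
\end{lemma}

\begin{proof}
Consider the states with $\Delta=0$ that are reached from the initial state by deleting
only nodes $v$ with $b\notin\fa(v)$. Choose one with $K$ minimal. The family of every
deleted node then consists of open nodes and nodes of $Z$.

Suppose that $(a,b\mid Z)\notin\IM(G)$, and let $A$ be the ancestral closure of
$\{a,b\}\cup Z$. Some path from $a$ to $b$ in $m(A)$ avoids $Z$. It contains an edge
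from an open node to a node that is neither open nor in $Z$. This edge lies in
$\fa(v_1)$ for some $v_1\in A$, and $v_1$ cannot have been deleted.

Follow a directed path from $v_1$ to $\{a,b\}\cup Z$, and stop at its first node $v_m$
that is not integrated. Each of $v_2,\ldots,v_m$ has an integrated parent, so it lies
in $K$. Deleting the path $v_1\to\cdots\to v_m$ gives a state with $\Delta=0$. By the
minimality of $K$, one of the families $\fa(v_i)$ contains $b$. So $\lambda$ has been
replaced by $0$, and $N_1=0$. But $N_1$ is the integral of a positive function.
\end{proof}

The constant $\mu$ in the next lemma is needed only for Theorem~\ref{thm:est}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $A$ be a maximal separating set for $a,b$, let $Z=A\sm\{a,b\}$, and let $g\in\Gc$.
Suppose that for all rational $z$ and $s_1\neq s_2$ there are $\lambda,\mu\in\Rb$ such
that $\Delta=0$ in the initial state, with $g_1=g+\mu$ and $g_2=g$. Then $g$ is a
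function of $x_A$.
\end{lemma}

\begin{proof}
\textbf{Step 0: preparation.}
Let $O=V\sm A$. Let $C_a$ and $C_b$ be the components of $a$ and $b$ in $m(A)$ after
removing $Z$. They are disjoint, and apart from $a$ and $b$ they contain only hidden
nodes. Call $c\in O$ a \emph{source} if it has no parent in $O$. For a source $c$, the
set $A\cup\{c\}$ is ancestral but not separating. The only new edges of its moral graph
lie in $\fa(c)$. Hence
\begin{equation}\label{eq:source}
  \text{every source has a parent in $C_a$ and a parent in $C_b$.}
\end{equation}

Suppose that $g$ depends on a variable in $O$, and let $v$ be the last such node in a
topological order. The proper descendants of $v$ lie in $O$, and $g$ does not depend on
them. Their mechanisms integrate to one, so we discard these nodes. Now $v$ has no
children. Choose rational values $\alpha,\alpha'$ for which
\[
  h=g|_{x_v=\alpha}-g|_{x_v=\alpha'}
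\]
is not identically zero. We shall derive $h=0$. The deletions below do not depend on
$z$, $s_1$ or $s_2$.

\textbf{Step 1: open $C_a$.}
Delete all $u\in A$ whose family meets $C_a$. As $C_a$ is connected through these
families, we can order them so that each contains an open node when its turn comes.
The families lie in $C_a\cup Z$, and no node of $A$ is integrated. By
Lemma~\ref{lem:delete} we still have $\Delta=0$, and all of $C_a$ is now open.

\textbf{Step 2: descend to $v$.}
Choose a directed path in $O$ from a source $c$ to $v$. All its nodes are integrated,
and $\fa(c)$ contains an open node by \eqref{eq:source}. After deleting the path,
$\Delta$ does not depend on $x_v$. No remaining mechanism involves $x_v$. Subtracting
the values at $x_v=\alpha$ and $x_v=\alpha'$ therefore gives $\Delta=0$ with
$g_1=g_2=h$.

\textbf{Step 3: reach $b$.}
Suppose that no deleted family has contained $b$ so far. By \eqref{eq:source}, $c$ has a
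parent in $C_b\sm\{b\}$, and this parent is now open. Follow a shortest path from it to
$b$ within $C_b$. Delete in turn the nodes of $A$ whose families contain the edges of
this path, until one of these families contains $b$. None of these nodes was deleted in
Step~1, because a family of a node in $A$ cannot meet both $C_a$ and $C_b$. Each deletion
preserves $\Delta=0$.

In either case $\lambda$ has now been replaced by $0$, so $N_1=0$. This holds for all
rational $z$ and $s_1$, and by continuity for all values. We may thus regard the frozen
nodes as open. We have reached a state with no frozen nodes, in which $A\cup C_a$ is
open and
\[
  N:=\int h\prod_{u\in K}k_u\dr x_I=0 .
\]

\textbf{Step 4: delete the remaining mechanisms.}
Go through the nodes $u\in K$ in topological order. If $u$ is open, delete it using
$o=u$. This preserves $N=0$.

If $u$ is integrated, then $u\in O$. Its observed parents have already been deleted, so
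they are open. If it has no observed parent, it is a source and has an open parent in
$C_a$. So we can delete $u$, and the resulting function $N'$ does not depend on $x_u$.
Let $U$ be the set of hidden nodes opened by this deletion. Then
\[
  0=N=\iint k_uN'\dr x_u\dr x_U=\int N'\dr x_U .
\]
Declare the nodes of $U$ integrated again. This gives a state with $N=0$ in which $u$ is
deleted and open, and all previously open nodes are still open.

At the end, $K=\emptyset$ and all observed nodes are open. Since $h$ does not involve
hidden variables, $h=N=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faith}]
By Lemma~\ref{lem:complete}, it suffices to treat a $\Wc$-complete $\theta$.
Lemma~\ref{lem:nonew} gives (F1). For (F2), suppose that $\IM(p^t)=\IM(G)$, and let
$v\notin R$. Take $a,b,A$ from Lemma~\ref{lem:root}. Then
$(a,b\mid A\sm\{a,b\})\in\IM(p^t)$. Lemma~\ref{lem:rigid}, with $g=t$ and $\mu=0$, shows
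that $t$ does not depend on $x_v$.
\end{proof}

\section{Proofs for Section~\ref{sec:disc}}\label{app:disc}

\begin{proof}[Proof of Corollary~\ref{cor:logit}]
If $1/w_\gamma$ is a correction, then $w_\beta/w_\gamma$ does not depend on $x_v$, by
(F2). Differentiating its logarithm gives $\beta_v(1-w_\beta)=\gamma_v(1-w_\gamma)$. By
analyticity this holds on all of $\Rb^V$. So $\gamma_v$ is nonzero and has the sign of
$\beta_v$. Taking the supremum of the absolute values gives $\gamma_v=\beta_v$. Hence
$w_\gamma=w_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $\theta$ be $\Gc$-complete. Then (F1) and (F2) hold for the selection class
generated by the $w_\beta$. For every $\tau$,
\begin{equation}\label{eq:unif}
  \sup_{\beta\in\Bc}\|D_\tau(\hat q/w_\beta)-D_\tau(q/w_\beta)\|_\infty=O_P(\rho_n).
\end{equation}

\textbf{Step 1: show (1).}
If $\tau\in\IM(G)$, then $D_\tau(q/w_{\beta^*})=0$. Otherwise
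$\min_\beta\|D_\tau(q/w_\beta)\|_\infty>0$, by (F1) and compactness. By
\eqref{eq:unif}, the accepted set is $\IM(G)$ with probability tending to one.

Put $\Phi(\beta)=(D_\tau(q/w_\beta))_{\tau\in\IM(G)}$. Since $\Phi(\beta^*)=0$,
\eqref{eq:unif} gives $\|\Phi(\hat\beta)\|_\infty=O_P(\rho_n)$. So the distance from
$\hat\beta$ to the zero set of $\Phi$ tends to zero in probability. By (F2), at each
zero $\beta$ the ratio $w_\beta/w_{\beta^*}$ is a function of $x_R$. The conditional
density of $x_{V\sm R}$ given $x_R$ under $q^{1/w_\beta}$ is then that of $p$.
Continuity in $\beta$ proves (1).

\textbf{Step 2: show (2).}
Now $\beta^*$ is the only zero of $\Phi$. We claim that the derivative
$\Phi'(\beta^*)$ is injective. Let $\Phi'(\beta^*)\eta=0$, and put
$g=\eta\cdot\nabla\log w_{\beta^*}$. For $(a,b\mid Z)\in\IM(G)$, differentiating
$D_\tau$ gives, with expectations under $p$,
\[
  \Eb[g\mid x_a,x_b,x_Z]=\Eb[g\mid x_a,x_Z]+\Eb[g\mid x_b,x_Z]-\Eb[g\mid x_Z].
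\]
So for all $z,s_1,s_2$ there is a $\mu$ with
$\Eb[g+\mu\mid x_a,s_1,z]=\Eb[g\mid x_a,s_2,z]$ for every $x_a$. There is also a
$\lambda$ with $p(x_a,s_1,z)=\lambda p(x_a,s_2,z)$ for every $x_a$. The product of
these identities is the hypothesis of Lemma~\ref{lem:rigid}. Together with
Lemma~\ref{lem:root}, it shows that $g$ is a function of $x_R$. Hence $\eta=0$.

Injectivity and compactness give $\|\Phi(\beta)\|_\infty\ge c\,|\beta-\beta^*|$ on $\Bc$
for some $c>0$. Thus $|\hat\beta-\beta^*|=O_P(\rho_n)$, and the bound for $\hat p$
follows.

\textbf{Step 3: the logistic family.}
The first hypothesis of (2) was checked in the proof of Corollary~\ref{cor:logit}. For
the second, let $\ell_\eta(x)=\eta_0+\sum_u\eta_ux_u$. Then
$g=\ell_\eta/(1+\exp\ell_{\beta^*})$. If $g$ does not depend on $x_v$ on the cube, the
same holds on $\Rb^V$. Move $x_v$ so that $\ell_{\beta^*}\to+\infty$. This shows $g=0$,
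and so $\eta=0$.
\end{proof}

\section{Proofs for Section~\ref{sec:id}}\label{app:id}

\subsection{Soundness}

\begin{lemma}[Invariance of IDP]\label{lem:inv}
Consider two causal models with PAG $\Pf$ and population densities $p$ and $p'$, such
that $p'/p$ is a function of $x_R$. Suppose that $\IDP(\Pf;Y,X)$ succeeds. Then their
kernels satisfy $\Qc'[D]=\Qc[D]$ if $D\cap R=\emptyset$, and $\Qc'[D]=(p'/p)\,\Qc[D]$ if
$R\subseteq D$.
\end{lemma}

\begin{proof}
An edge of $\Pf$ without arrowheads lies within a bucket. By (P1), it follows that in
both causal graphs every root bucket is ancestral, and that distinct root buckets have
no common hidden parent. So the root buckets are mutually independent under $p$ and under
$p'$. Hence $p'/p=\prod_\Bb t_\Bb$, where the product is over the root buckets and
$t_\Bb=p'(x_\Bb)/p(x_\Bb)$.

Since $D\cap R$ is $\emptyset$ or $R$, no step of IDP splits a root bucket. For each set
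$T$ that occurs in the computation, let $t_T$ be the product of the $t_\Bb$ over the
root buckets contained in $T$. We show by induction that $\Qc'[T]=t_T\,\Qc[T]$. This
holds for $T=V$, and step (O2) preserves it.

Suppose that (O1) removes a non-root bucket $\Bb$. Every edge between a root and a
non-root has an arrowhead at the non-root. So $\pde(\Bb)$ contains no root, and $t_T$ is
a function of $x_{T\sm\pde(\Bb)}$. The conditional density in (O1) is therefore the same
for both models, and $t_{T\sm\Bb}=t_T$.

Suppose that (O1) removes a root bucket $\Bb$. No edge at $\Bb$ has an arrowhead at $\Bb$
or is visible. The step is thus allowed only if $\Bb$ has no neighbor in $T\sm\Bb$. By
(P1), no edge and no common hidden parent joins $\Bb$ to $T\sm\Bb$ in either causal
graph. Hence $\Qc[T]=p(x_\Bb)\,\Qc[T\sm\Bb]$ and $\Qc'[T]=p'(x_\Bb)\,\Qc'[T\sm\Bb]$.
This completes the induction.
\end{proof}

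\subsection{Completeness}

Put $\sigma(x)=\sqrt2\cos(2\pi x)$, so that $\int\sigma=0$ and $\int\sigma^2=1$. The
usual witnesses of non-identifiability need not be $\Wc$-faithful. We therefore adapt
the parity construction of \cite{SP08} so that it leaves a prescribed population density
unchanged.

\begin{lemma}[Hedges]\label{lem:hedge}
If $\IDP(\Pf;Y,X)$ fails, then two members of $\mathbb M(\Pf,\Wc)$ with $w=1$ have the
same population density and different effects of $X$ on $Y$.
\end{lemma}

\begin{proof}
Let $G$ be a causal graph with PAG $\Pf$ and a hedge $F'\subsetneq F$.

\textbf{Step 1: choose $\theta$.}
Let $D_0$ be the set of observed nodes with a directed path to $Y$ that avoids $X$. It
contains $Y$, and it contains $F'$ by (H3). For each $u\in D_0\sm Y$ choose a child
$n(u)\in D_0$. For $v\in D_0$, put
\[
  \chi_v=\sigma(x_v)\prod_{u:\,n(u)=v}\sigma(x_u)\in\Zc_v ,
\]
and define
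\[
  \Gamma_\theta=\int\prod_{v\in F'}\chi_v\prod_{v\in V\sm(F'\cup X)}k_v
  \dr x_H\dr x_{V\sm(X\cup Y)} .
\]
The set of $\theta\in\Theta^0(G)$ with $\Gamma_\theta\not\equiv0$ is open. To see that it
is nonempty, take $k_v=1+\epsilon\chi_v$ on $D_0\sm F'$, for small $\epsilon>0$, and
$k_v=1$ elsewhere. Integrate $\Gamma_\theta$ against $\prod_{y\in Y}\sigma(x_y)$ and
expand. The term containing $\prod_{v\in S}\chi_v$ vanishes unless $Y\subseteq S$ and
$u\in S\Leftrightarrow n(u)\in S$ for all $u\in D_0\sm Y$. This forces $S=D_0$, so the
integral is $\epsilon^{|D_0\sm F'|}\ne0$. By Theorem~\ref{thm:faith}, we can choose
$\theta$ with $\Gamma_\theta\not\equiv0$ and $p_\theta$ $\Wc$-faithful.

\textbf{Step 2: a factorization.}
Choose continuous functions $\zeta_1,\zeta_2$ on $[0,1]$ with $\zeta_1+\zeta_2=1$, and
continuous probability densities $\pi_1,\pi_2$ with $\pi_j\zeta_j=0$. Then
\[
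  k_v=\sum_{j=1}^2\big(k_v-\pi_j(x_v)\big)\zeta_j(x_v).
\]
By (H2), each $u\in F\sm F'$ has a child $c(u)\in F$. For $J\in\{1,2\}^{F\sm F'}$ and
$v\in F$, define
\[
  h_{v,J}=\varphi_{v,J}\prod_{u:\,c(u)=v}\zeta_{J_u}(x_u),
  \qquad
  \varphi_{v,J}=\begin{cases}\chi_v&\text{if }v\in F',\\
  k_v-\pi_{J_v}(x_v)&\text{if }v\in F\sm F'.\end{cases}
\]
Then $h_{v,J}\in\Zc_v$, and
\begin{equation}\label{eq:fact}
  \sum_J\prod_{v\in F}h_{v,J}=\prod_{v\in F'}\chi_v\prod_{v\in F\sm F'}k_v .
\end{equation}

\textbf{Step 3: the second model.}
By (H1), there are spanning trees $T'$ of $F'$ and $T$ of $F$ whose edges join nodes
with a common hidden parent. Add a hidden variable $u_e$ for each $e\in T'$, and a hidden
variable $u_{e,J}$ for each $e\in T$ and each $J$. In both cases its children are the
endpoints of $e$. This does not change $\IM(G)$. For $v\in F$, replace $k_v$ by
\[
  k_v+\mathbf 1_{\{v\in F'\}}\,\epsilon_v\,\chi_v\prod_{e\in T',\,e\ni v}\sigma(u_e)
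  +\delta_v\sum_Jh_{v,J}\prod_{e\in T,\,e\ni v}\sigma(u_{e,J}).
\]
Choose the constants nonzero, so small that these functions are positive, and such that
$\prod_{v\in F'}\epsilon_v+\prod_{v\in F}\delta_v=0$.

Expand the product of the new mechanisms, so that each node picks one summand, and
integrate out the new variables. Since the trees are connected, a term survives only if
the $\epsilon$-summand is picked by all or none of $F'$, and each $J$-summand by all or
none of $F$. By \eqref{eq:fact}, the surviving perturbation terms cancel. The population
density is thus still $p_\theta$.

Under $\Do(x_X)$, the mechanism of some node of $F$ is absent, by (H2). So every term
with a $J$-summand vanishes. All mechanisms of $F'$ are present, by (H3). The effect on
$Y$ therefore changes by $\big(\prod_{v\in F'}\epsilon_v\big)\Gamma_\theta\not\equiv0$.
\end{proof}

\begin{lemma}[Roots]\label{lem:roots}
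Under the hypothesis of Theorem~\ref{thm:id}, if a root $r$ is a possible ancestor of
$Y$ in $\Pf_{V\sm X}$, then $p(x_Y\miid\Do(x_X))$ is not recoverable.
\end{lemma}

\begin{proof}
By (P4), there is a possibly directed path $r=v_0,\ldots,v_m\in Y$ that avoids $X$ and
whose consecutive triples are unshielded. In the MAG given by (P3), its first edge, if
there is one, is directed out of $r$, and none of its triples is a collider. So the path
is directed. Let $G$ be the corresponding causal graph, in which $r$ has no parents.

Take a nonconstant $t=t(x_r)\le1$ in $\Wc$. Given $\theta$, let $\theta'$ be obtained by
replacing $k_r$ with $k_rt/\int k_rt$. Then $p_{\theta'}=p_\theta^t$, so $(G,\theta,t)$
and $(G,\theta',1)$ have the same selected density. Since $\Wc$ is a group and $t$ is a
function of $x_R$, the density $p_{\theta'}$ is $\Wc$-faithful whenever $p_\theta$ is.

The set of $\theta\in\Theta^0(G)$ for which the two effects differ is open. To see that
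it is nonempty, put $f_0=t-\int t$ and $f_i=\sigma$ for $i\ge1$. Take
$k_{v_i}=1+\epsilon f_{i-1}(x_{v_{i-1}})\sigma(x_{v_i})$ for $1\le i\le m$, with
$\epsilon>0$ small, and let all other mechanisms equal $1$. Under $\Do(x_X)$, the mean of
$f_m(x_{v_m})$ is $0$ for $\theta$ and $\epsilon^m\int f_0^2/\int t\neq0$ for $\theta'$.
By Theorem~\ref{thm:faith}, this open set contains a $\theta$ with $p_\theta$
$\Wc$-faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Consider two members of $\mathbb M(\Pf,\Wc)$ with the same selected density. Their
population densities satisfy $p'=p^t$ with $t\in\Wc$, and $\IM(p')=\IM(G)$. By (F2),
$p'/p$ is a function of $x_R$.

Under the conditions of (1) we have $D\cap R=\emptyset$, so Lemma~\ref{lem:inv} shows that
the effects agree. In (2), we apply IDP to the outcome set $Y\cup R$, so $R\subseteq D$.
The two joint effects then differ by a factor depending only on $x_R$, which cancels on
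conditioning. In (3), $p(x_R)=p'(x_R)$ gives $p=p'$, and IDP is sound.

It remains to justify the stated formulas. Those in (3) follow from
Theorem~\ref{thm:disc}. For (1) and (2), let $t$ be a correction. Then $q^t/p$ is a
function of $x_R$, and $\IM(q^t)=\IM(G)$. The root buckets are therefore mutually
independent under $q^t$: the union of two of them is separated pairwise given any
conditioning set within it, and likewise for larger unions, so the positive density
$q^t(x_R)$ factorizes over the root buckets. Hence $q^t=p\prod_\Bb t_\Bb$ with
$t_\Bb=q^t(x_\Bb)/p(x_\Bb)$. The induction of Lemma~\ref{lem:inv} now applies to the
kernels that IDP computes from $q^t$. Indeed, the only step that used the second model
was the removal of a root bucket $\Bb$. There $\pde(\Bb)=\Bb$, so (O1) integrates out
$x_\Bb$, and
\[
  \int t_T\,\Qc[T]\dr x_\Bb
  =t_{T\sm\Bb}\,\Qc[T\sm\Bb]\int t_\Bb\,p(x_\Bb)\dr x_\Bb
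  =t_{T\sm\Bb}\,\Qc[T\sm\Bb].
\]

For necessity, Lemmas~\ref{lem:hedge} and~\ref{lem:roots} give (1). The two models in
Lemma~\ref{lem:hedge} have the same population density, so they also give (3). For (2),
apply Lemma~\ref{lem:hedge} to $Y\cup R$. The set $R$ is ancestral and disjoint from $X$,
so its marginal under $\Do(x_X)$ is $p(x_R)$ in both models. As the joint effects differ,
the conditional effects differ too.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Andrews17} D.~W.~K. Andrews. Examples of $L^2$-complete and boundedly-complete
distributions. \emph{Journal of Econometrics}, 199:213--220, 2017.

\bibitem{BTP14} E.~Bareinboim, J.~Tian, and J.~Pearl. Recovering from selection bias in
causal and statistical inference. In \emph{Proceedings of AAAI}, 2014.

\bibitem{BFM24} P.~Boeken, P.~Forr\'e, and J.~M. Mooij. Are Bayesian networks typically
faithful? arXiv:2410.16004, 2024.

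\bibitem{CM26} L.~Chen and J.~M. Mooij. Complete causal identification from ancestral
graphs under selection bias. arXiv:2603.26301, 2026.

\bibitem{Dai25} H.~Dai et al. Latent variable causal discovery under selection bias.
arXiv:2512.11219, 2025.

\bibitem{DH10} X.~D'Haultf{\oe}uille. A new instrumental method for dealing with
endogenous selection. \emph{Journal of Econometrics}, 154:1--15, 2010.

\bibitem{ED15} R.~J. Evans and V.~Didelez. Recovering from selection bias using marginal
structure in discrete models. In \emph{UAI Workshop on Advances in Causal Inference},
2015.

\bibitem{HSY92} B.~R. Hunt, T.~Sauer, and J.~A. Yorke. Prevalence: a translation-invariant
``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the American
Mathematical Society}, 27:217--238, 1992.

\bibitem{Jaber22} A.~Jaber, A.~Ribeiro, J.~Zhang, and E.~Bareinboim. Causal identification
under Markov equivalence: calculus, algorithm, and completeness. In \emph{Advances in
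Neural Information Processing Systems 35}, 2022.

\bibitem{Jaber19} A.~Jaber, J.~Zhang, and E.~Bareinboim. Causal identification under
Markov equivalence: completeness results. In \emph{Proceedings of ICML}, pages
2981--2989, 2019.

\bibitem{KV23} D.~Kaltenpoth and J.~Vreeken. Identifying selection bias from observational
data. In \emph{Proceedings of AAAI}, 2023.

\bibitem{Lauritzen96} S.~L. Lauritzen. \emph{Graphical Models}. Oxford University Press,
1996.

\bibitem{MC15} M.~H. Maathuis and D.~Colombo. A generalized back-door criterion.
\emph{The Annals of Statistics}, 43:1060--1088, 2015.

\bibitem{Meek95} C.~Meek. Strong completeness and faithfulness in Bayesian networks. In
\emph{Proceedings of UAI}, 1995.

\bibitem{Qiu26a} Y.~Qiu, F.~Kova\v{c}evi\'c, S.~Huang, P.~Spirtes, and F.~Locatello.
Towards a holistic understanding of selection bias for causal effect identification.
arXiv:2605.13430, 2026.

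\bibitem{Qiu26b} Y.~Qiu, F.~Montagna, S.~Huang, and F.~Locatello. Causal discovery under
hard selection bias: a new robust score-matching approach. arXiv:2610.18075, 2026.

\bibitem{Shpitser23} I.~Shpitser. When does the ID algorithm fail? arXiv:2307.03750, 2023.

\bibitem{SP08} I.~Shpitser and J.~Pearl. Complete identification methods for the causal
hierarchy. \emph{Journal of Machine Learning Research}, 9:1941--1979, 2008.

\bibitem{SMR95} P.~Spirtes, C.~Meek, and T.~Richardson. Causal inference in the presence
of latent variables and selection bias. In \emph{Proceedings of UAI}, pages 499--506,
1995.

\bibitem{WSK14} S.~Wang, J.~Shao, and J.~K. Kim. An instrumental variable approach for
identification and estimation with nonignorable nonresponse. \emph{Statistica Sinica},
24:1097--1116, 2014.

\bibitem{Zhang08} J.~Zhang. On the completeness of orientation rules for causal discovery
in the presence of latent confounders and selection bias. \emph{Artificial Intelligence},
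172:1873--1896, 2008.

\bibitem{KZhang16} K.~Zhang, J.~Zhang, B.~Huang, B.~Sch\"olkopf, and C.~Glymour. On the
identifiability and estimation of functional causal models in the presence of
outcome-dependent selection. In \emph{Proceedings of UAI}, 2016.

\end{thebibliography}

\end{document}
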